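\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title{On the real tangent hyperplanes of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Jonqui\`eres' formula counts the complex hyperplanes that are tangent at
$n$ points to a curve of degree $d$ and genus $g$ in $n$-space. We prove that,
whenever the Brill--Noether number is nonnegative, there is a real curve for
which all these hyperplanes and all their points of tangency are real. For even
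$d\geq 2g+n$ the curve can be taken compact in $\R^n$. For rational curves the
reality statement holds for all orders of contact simultaneously. We deduce the
maximal number of facets of the convex hull of a rational curve of degree $2n$,
and we disprove a conjecture of Ranestad and Sturmfels on edge surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The flat pieces in the boundary of the convex hull of a space curve lie in
planes that touch the curve at three real points. Algebraic geometry counts
tritangent planes over $\C$. Our aim is to decide whether that count can be
reached over $\R$, for curves in a space of any dimension. We begin with an
example. The rational sextic
\begin{equation}\label{eq:example}
(x,y,z)\,=\,\frac{1}{3+2\cos 3\theta}\,
\bigl(\,4\cos\theta+3\cos2\theta,\ 4\sin\theta-3\sin2\theta,\ \sin3\theta\,\bigr)
\end{equation}
has a tritangent plane whenever a linear combination of the three numerators and
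the denominator is a square $w^2$, where
$w={\rm Re}(ae^{3i\theta/2}+be^{i\theta/2})$. Comparing coefficients gives
$$3\,{\rm Re}(a^2)=2(|a|^2+|b|^2)\qquad\hbox{and}\qquad 3b^2=2(4\bar a-3a)\,\bar b .$$
Normalize $|a|=1$. Up to sign, there are two solutions with $b=0$ and six with
$({\rm Im}\,a)^2=1/438$ and $|b|^2=36/73$. In each case $|b|<|a|$, so $w$ has
three real zeros. Thus (\ref{eq:example}) has eight planes that touch it at three
real points, and each of them supports the convex hull. A general rational
sextic has only eight tritangent planes over $\C$.

Ranestad and Sturmfels \cite{RS} described the algebraic boundary of the convex
hull of a general space curve of degree $d$ and genus $g$. It consists of the
edge surface and of
\begin{equation}\label{eq:RS}
8\binom{d+g-1}{3}-8(d+g-4)(d+2g-2)+8g-8
\end{equation}
complex tritangent planes. They point out that usually only some of these
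planes are real. We show that all of them can be real, with real points of
tangency, for every degree in which a general curve of genus $g$ embeds
nondegenerately in $3$-space. The analogous statement holds in every dimension.

Earlier results of this kind concern special values of the parameters. It is
classical that a plane quartic can have $28$ bitangents with real contact
points. Emch asked in 1928 for a space sextic of genus four with $120$ such
tritangent planes. Harris and Len \cite{HL} found that his candidate has only
$108$, and Kulkarni {\it et al.} \cite{KRSS} then constructed one with $120$.
Cueto {\it et al.} \cite{CLMR} study these sextics by tropical methods. Kummer
\cite{Kum} gave bounds for canonical curves of any genus and related them to
facets of the convex hull. Blomme {\it et al.} \cite{BBG} study real bitangents
of smooth plane curves, which for $d\geq5$ lie outside the range considered
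here. Rational curves with only real inflection points come from the real
Schubert calculus; see \cite{KS}. The book \cite{Sot} surveys the general question
of which enumerative problems can have only real solutions.

Our method is degeneration to a chain of rational and elliptic curves, in the
spirit of the limit linear series of Eisenbud and Harris \cite{EH86} and the
elliptic chains of Welters \cite{Wel}. Real limit linear series were used by
Osserman \cite{Oss}, and by Biswas {\it et al.} \cite{BCG} to count real inflection
points. Ungureanu \cite{Ung} studied degenerations of de Jonqui\`eres divisors
over $\C$. We attach to each component of the chain a matrix that counts real
tangencies on it, and we show that these matrices multiply. The components can
be chosen so that the product is the generating function in De Jonqui\`eres'
formula.

Section 2 states the main theorems. Section 3 proves the product rule. In
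Section 4 we compute the matrices and derive the reality statements. Section 5
treats compact curves and their convex hulls. It ends with a smooth sextic whose
edge surface has three components that are not cones, whereas it was conjectured
in \cite[\S 2]{RS} that there is at most one.

\section{Reality Theorem for Smooth Curves}

Let $X$ be a smooth projective curve of genus $g$. A {\em linear series} of
degree $d$ and dimension $n\geq 1$ is an $(n{+}1)$-dimensional space $V$ of
sections of a line bundle of degree $d$. We refer to the points of $\PP(V)$ as
{\em hyperplanes}. Set
$$\rho\,=\,g-(n+1)(g-d+n),$$
$$N(d,g,n)\,=\,\hbox{the coefficient of $x^n$ in }\ (1+4x)^g(1+2x)^{d-g-n}.$$
A general curve of genus $g$ carries such a series if and only if $\rho\geq0$.
The number $N(d,g,3)$ equals (\ref{eq:RS}).

\begin{theorem}\label{thm:main}
Let $d\geq 2n$ and $\rho\geq0$. There is a real curve $X$ of genus $g$ with
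$g+1$ ovals, and a real linear series of degree $d$ and dimension $n$ on $X$, that
has exactly $N(d,g,n)$ complex $n$-tangent hyperplanes, all of them totally real.
For $n\geq3$ the series embeds $X$ in $\PP^n$. If $d$ is even and $d\geq2g+n$,
then we may also require that some real hyperplane misses $X(\R)$, so that the
real curve is compact in $\R^n$.
\end{theorem}

Here a hyperplane is {\em $n$-tangent} if its divisor contains $2D$ for an
effective divisor $D$ of degree $n$. It is {\em totally real} if it is real and $D$
consists of $n$ distinct real points. For $d<2n$ there are no such hyperplanes.
The exponent $d-g-n$ may be negative. For instance, $(d,g,n)=(9,8,3)$ has
$\rho=0$, and the theorem gives a space curve with $2144$ totally real tritangent
planes. For $d=2g-2$ and $n=g-1$ the hyperplanes are those of the odd theta
characteristics.

We also allow higher contact. A {\em contact type} is a list of integers
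$a_1,\ldots,a_k\geq2$ with $\sum(a_i-1)=n$. Write $V(-A)$ for the space of sections
in $V$ that vanish on the divisor $A$. A {\em contact divisor} of the given type is a
divisor $A=\sum a_ix_i$ with $V(-A)\neq0$.

\begin{theorem}\label{thm:rational}
For all $d>n$ there is a real linear series of degree $d$ and dimension $n$ on
$\PP^1$ such that, for every contact type, the contact divisors are supported on
distinct real points and their number is the one given by De Jonqui\`eres' formula.
\end{theorem}

For a rational space curve this makes the stalls, the osculating planes that
are tangent elsewhere, and the tritangent planes real at the same time. Theorem
\ref{thm:main} does not extend to all contact types, since only three of the nine
flexes of a smooth real plane cubic are real.

We call a contact divisor {\em simple} if the $x_i$ are distinct, the space
$V(-\sum(a_i-1)x_i)$ is spanned by a single section $F$, and $F$ vanishes to order
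exactly $a_i$ at $x_i$. In local coordinates and trivializations, consider the system
\begin{equation}\label{eq:contact}
F^{(l)}(x_i)=0\qquad(1\leq i\leq k,\ \ 0\leq l<a_i)
\end{equation}
of $n+k$ equations in the unknowns $[F]\in\PP(V)$ and $x_1,\ldots,x_k$. At a solution,
the only nonzero derivative with respect to $x_i$ is $F^{(a_i)}(x_i)$, and it occurs in
the equation with $l=a_i-1$. Hence a solution with distinct $x_i$ is simple if and
only if the Jacobian of (\ref{eq:contact}) is invertible. We call a simple contact
divisor of a real series {\em totally real} if all $x_i$ are real. Then $[F]$ is real too.
By the implicit function theorem, totally real contact divisors persist under small
real deformations of $(X,V)$.

We use three known results.

\smallskip\noindent
(a) {\em De Jonqui\`eres' formula} \cite[p.~359]{ACGH}. Let $n_a$ be the number of
entries of the contact type that equal $a$. If there are finitely many pairs consisting of a
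contact divisor $A$ and a hyperplane in $V(-A)$, then their number, counted with positive
multiplicities, is the coefficient of $\prod t_a^{n_a}$ in
\begin{equation}\label{eq:dJ}
\Bigl(1+\sum_{a\geq2}a^2t_a\Bigr)^g\Bigl(1+\sum_{a\geq2}a\,t_a\Bigr)^{d-g-n}.
\end{equation}
For the type $(2,\ldots,2)$ this coefficient is $N(d,g,n)$.

\smallskip\noindent
(b) {\em Farkas' dimension theorem} \cite[Theorem 1.1]{Far}. Let $X$ be general, and let
$a_1,\ldots,a_k$ be positive integers with $n<\sum a_i\leq d$. The tuples
$(V,x_1,\ldots,x_k)$ with $V(-\sum a_ix_i)\neq0$ form a variety of dimension at most
$\rho+n-\sum(a_i-1)$. Every component of the variety $G^n_d(X)$ of linear series has
dimension $\rho$. Hence, for general $V$ in any component, (a) applies to every contact type,
and there are no such tuples when $\sum(a_i-1)>n$.

\smallskip\noindent
(c) For $n\geq3$, a general series on a general curve is an embedding \cite{EH83}.

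\smallskip
We say that $(X,V)$ is {\em general} if the conclusions of (b) and (c) hold for it.
Suppose that a general real pair has as many totally real contact divisors of some type as
(\ref{eq:dJ}) predicts. By (a) there are no other contact divisors of that type. By (b),
distinct $n$-tuples of tangency points belong to distinct hyperplanes. So
both theorems will follow once we construct enough totally real solutions.

\section{Chains of Curves and their Smoothings}

A {\em link} consists of a smooth real curve $Y$ of genus $0$ or $1$, two distinct real
points $p,q\in Y$, integers $\sigma_0<\cdots<\sigma_n$, and conjugation invariant effective
divisors $D_0,\ldots,D_n$ on $Y^\circ=Y\setminus\{p,q\}$. We require the following.
\begin{enumerate}
\item The integers $\sigma_j'=\sigma_j+\deg D_j$ are strictly increasing.
\item The class of the divisor $D_j+\sigma_jp-\sigma_j'q$ does not depend on $j$.
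\item If $Y$ has genus $1$, then it has two ovals, with $p$ and $q$ on the same one.
Each $D_j$ is a single point, except that at most one $D_j$ may be zero.
\end{enumerate}
The $\sigma_j$ are the {\em incoming slopes} and the $\sigma_j'$ are the {\em outgoing
slopes}. We do not distinguish links that differ by adding a constant to all slopes.
By (2), there are real meromorphic sections $u_0,\ldots,u_n$ of one line bundle, where
$u_j$ has divisor $D_j+\sigma_jp-\sigma'_jq$. They are holomorphic on $Y^\circ$, and they are
linearly independent because their orders at $p$ differ.

For $j<k$, a {\em local solution from $j$ to $k$} is a totally real contact divisor in
$Y^\circ$, for the series $\langle u_j,\ldots,u_k\rangle$ of dimension $k-j$, whose section
$F$ has nonzero coefficients at both $u_j$ and $u_k$. For $j=k$ the only local solution is the
zero divisor, with $F=u_j$. The {\em weight} of $\sum a_ix_i$ is the monomial $\prod t_{a_i}$.
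Given any finite set of local solutions, its {\em transfer matrix} is the upper triangular
matrix whose $(j,k)$ entry, for $0\leq j\leq k\leq n$, is the sum of the weights of the chosen
solutions from $j$ to $k$.

A {\em chain} of degree $d$ is a sequence of links $Y_1,\ldots,Y_m$ in which the outgoing
slopes of each link are the incoming slopes of the next. The first incoming slopes must be
$0,\ldots,n$, and the last outgoing slopes must be $d-n,\ldots,d$. The {\em genus} of the chain
is the number of elliptic links.

\begin{proposition}\label{prop:glue}
Consider a chain of degree $d$ and genus $g$ with transfer matrices $T_1,\ldots,T_m$.
There is a general real pair $(X,V)$ of genus $g$, degree $d$ and dimension $n$, where $X$ has
$g+1$ ovals, with the following property. For each contact type, the number of totally real
contact divisors is at least the coefficient of $\prod t_a^{n_a}$ in the $(0,n)$ entry of
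$T_1T_2\cdots T_m$.
\end{proposition}

\begin{proof}
Write $p_i,q_i,D_{ij},u_{ij}$ for the data on $Y_i$. Write $\sigma_{ij}$ for its outgoing
slopes, and put $\sigma_{0j}=j$.

\smallskip
{\em Step 1: the linear series.}
Glue $q_i$ to $p_{i+1}$, and smooth each node by the equation $zz'=t$ in real local
coordinates $z,z'$. We obtain a smooth complex surface $\mathcal X$ with a real structure, proper
over a disc with coordinate $t$, whose central fiber is $Y_1\cup\cdots\cup Y_m$. For small $t>0$
the fiber $X_t$ is a smooth real curve of genus $g$. The ovals through the nodes merge into one,
so $X_t$ has $g+1$ ovals. Choose real sections $P$ and $Q$ through $p_1$ and $q_m$. Choose a
real horizontal divisor $\mathcal D_j$ that meets the central fiber in $\sum_iD_{ij}$. Put
$w_{ij}=\sigma_{1j}+\cdots+\sigma_{i-1,j}$ and
$$A_j\,=\,\mathcal D_j+jP+(n-j)Q-\sum_{i=1}^mw_{ij}Y_i .$$
Since $\sum Y_i$ is principal, the restriction of $\mathcal O(A_j)$ to $Y_i$ is the class of
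$D_{ij}+\sigma_{i-1,j}p_i-\sigma_{ij}q_i$, plus $dq_m$ when $i=m$. By (2) this does not depend
on $j$.

The central fiber is of compact type. Hence the Jacobians of the fibers form a smooth
family of complex tori, whose central member is the product of the Jacobians of the $Y_i$.
In this family we consider the $ng$ equations
\begin{equation}\label{eq:abel}
[A_j-A_0]\,=\,0\qquad(j=1,\ldots,n).
\end{equation}
They hold at $t=0$. We regard the points of the $\mathcal D_j$ near the elliptic links as unknowns.
If an elliptic link carries $n+1$ such points, then we keep one of them fixed. By (3), this
leaves $n$ unknowns on each elliptic link. At $t=0$ the equations separate according to the
links. On one link they prescribe the differences $x_j-x_0$ in the group law, where $x_j$ is the point
$D_{ij}$ and exactly one of $x_0,\ldots,x_n$ is constant or absent. So the Jacobian of
(\ref{eq:abel}) is invertible. By the implicit function theorem we can choose the
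$\mathcal D_j$ so that (\ref{eq:abel}) holds for all small $t$. By uniqueness they are real.

Now $\mathcal O(A_j-A_0)$ is trivial on every fiber, so it is trivial after shrinking the
disc. Hence $\mathcal O(A_0)$ has a meromorphic section $s_j$ with divisor $A_j$. We take $s_0$
real, and we multiply $s_j$ by a unit in $t$ so that $s_j/s_0$ is a power of $t$ along a real
section through a general point of $Y_1$. Then $s_j$ is real. The section $t^{w_{ij}}s_j$ is holomorphic
near $Y_i^\circ$, and it restricts there to a nonzero real multiple of $u_{ij}$. On $X_t$, for
$t\neq 0$, the section $s_j$ has the effective divisor $\mathcal D_j+jP+(n-j)Q$ of degree $d$. It
vanishes to order exactly $j$ at $P$ and $n-j$ at $Q$. Thus $V_t=\langle s_0,\ldots,s_n\rangle$ is a
real linear series of degree $d$ and dimension $n$.

\smallskip
{\em Step 2: the solutions.}
A term in the $(0,n)$ entry of $T_1\cdots T_m$ is a sequence
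$0=j_0\leq j_1\leq\cdots\leq j_m=n$ together with a local solution from $j_{i-1}$ to $j_i$ on
each $Y_i$. Fix such a term, and let $F_i$ be the section of the $i$th local solution. For
$1\leq j\leq n$, let $i(j)$ be the index with $j_{i(j)-1}<j\leq j_{i(j)}$. The difference
$b_{ij}=w_{ij}-w_{i,j-1}$ is strictly increasing in $i$, because the slopes increase with $j$.
Define $e_0=0$ and $e_j=e_{j-1}+b_{i(j),j}$, and consider
\begin{equation}\label{eq:F}
F\,=\,\sum_{j=0}^nc_j\,t^{e_j}s_j ,\qquad c_0=1.
\end{equation}
The order of $t^{e_j}s_j$ along $Y_i$ is $e_j-w_{ij}$. In passing from $j-1$ to $j$ this order
changes by $b_{i(j),j}-b_{ij}$. The change is negative for $j\leq j_{i-1}$, zero for
$j_{i-1}<j\leq j_i$, and positive for $j>j_i$. So the minimal order $\nu_i$ is attained exactly
for $j_{i-1}\leq j\leq j_i$. Therefore $t^{-\nu_i}F$ is holomorphic near $Y_i^\circ$, and it
restricts there to
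$$\sum_{j=j_{i-1}}^{j_i}c_j\kappa_{ij}u_{ij}\qquad\hbox{with constants }\ \kappa_{ij}\in\R\setminus\{0\}.$$
Consecutive ranges of indices share exactly one endpoint, and the extreme coefficients of each
$F_i$ are nonzero. Hence there is a unique real vector $c^*$ for which all these restrictions
are nonzero multiples of the $F_i$. The ratios $c_j/c_{j_{i-1}}$, for $j_{i-1}<j\leq j_i$ and
$1\leq i\leq m$, are local coordinates near $c^*$.

We impose the equations (\ref{eq:contact}) on $t^{-\nu_i}F$ at variable points near the contact
points of $F_i$, for all $i$ at once. This is a square real system that depends holomorphically
on $t$. At $t=0$, in the coordinates above, it is the product of the systems
(\ref{eq:contact}) of the local solutions. Its Jacobian is thus invertible. For small $t>0$ we
obtain a totally real contact divisor of $V_t$ that converges to the sum of the local solutions.
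The limit determines the $j_i$ and the local solutions, so different terms give different
contact divisors.

\smallskip
{\em Step 3: generality.}
Fix a small $t>0$. Let $(X',P',Q',V')$ be a complex pointed pair close to $(X_t,P,Q,V_t)$. For each
$j$, the space $V'(-jP'-(n-j)Q')$ has dimension one, since $n$ conditions give dimension at least one
and semicontinuity gives at most one. Its generator has a divisor
$D_j'+jP'+(n-j)Q'$. Thus nearby pointed pairs correspond to nearby tuples
$(X',P',Q',D_0',\ldots,D_n')$ for which these $n+1$ divisors are linearly equivalent. These are
the equations (\ref{eq:abel}). By Step 1 and continuity, they have full rank with respect to the
$D_j'$. So the space of pointed pairs is smooth at our real point, and it submerses onto the
deformation space of $X_t$. Its nearby real points are therefore Zariski dense in a component that
dominates the moduli space of curves. Hence there are general real pairs arbitrarily close to
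$(X_t,V_t)$. The ovals and the totally real contact divisors persist.
\end{proof}

\section{Counting Tangent Hyperplanes}

We now construct the links. For $1\leq j\leq n$, let $E_j$ be the matrix whose only nonzero
entry is a $1$ in position $(j-1,j)$. Put $E_0=E_{n+1}=0$ and $S=E_1+\cdots+E_n$. Note that
$E_jE_k=0$ unless $k=j+1$. When only contacts of order two occur, we set $t_2=1$.

If $u_j$ and $u_{j+1}$ have no common zero in $Y^\circ$, then the local solutions from $j$ to
$j+1$ are the real simple critical points of $u_{j+1}/u_j$ in $Y^\circ$ with a finite nonzero
critical value. A rational link always has $p=0$ and $q=\infty$, and we specify it by listing the
polynomials $u_j(z)$.

\begin{lemma}\label{lem:R}
Let $x_j=\varepsilon^j$ with $\varepsilon>0$ small. The rational link $u_j=z^j(z-x_j)$ has the
transfer matrix $I+\sum_{a\geq2}a\,t_aS^{a-1}$.
\end{lemma}

\begin{proof}
Fix $j<k$ and put $a=k-j+1$. After division by $z^j$, the span of $u_j,\ldots,u_k$ is the kernel
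of the functional $\lambda$ on polynomials of degree at most $a$ with
$\lambda(z^l)=x_jx_{j+1}\cdots x_{j+l-1}$. It contains $F=(z-\xi)^a$ if and only if $\xi$ is a root of
$$h(\xi)\,=\,\sum_{l=0}^a\binom al(-\xi)^{a-l}\,x_jx_{j+1}\cdots x_{j+l-1}.$$
At $\xi=\varepsilon^{j+l-1/2}$ the $l$th term dominates the others. The signs of the terms
alternate, so $h$ has $a$ distinct positive roots. At such a root $h'(\xi)\neq0$, which says that
$(z-\xi)^{a-1}$ is not in the kernel of $\lambda$. Hence the contact divisor $a\cdot\xi$ is simple. The
constant and leading coefficients of $F$ are nonzero, so both $u_j$ and $u_k$ occur in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
The link in Lemma \ref{lem:R} raises all slopes by one, so $d-n$ copies form a chain of degree
$d$. The $(0,n)$ entry of the product of their transfer matrices consists of the terms of
$(1+\sum a\,t_a)^{d-n}$ with $\sum(a-1)n_a=n$. These are the numbers (\ref{eq:dJ}) for $g=0$.
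Now apply Proposition \ref{prop:glue}.
\end{proof}

All our elliptic links are supported on $Y=\C/(\Z+i\Z)$, with ordinary conjugation. Its ovals are
$\R/\Z$ and $i/2+\R/\Z$, so all four points of order at most two are real. We take $p=0$ and
$q=\tau$, where $\tau$ is an irrational real number close to $1/2$.

The {\em ordinary link} has consecutive slopes $\sigma_j$, and $D_j$ is the point
$x_j=x+\sigma_j\tau$ for a general real $x$. Condition (2) holds because $x_j-(\sigma_j+1)\tau$ does
not depend on $j$.

For $0\leq k\leq n$, the {\em $k$th special link} has the incoming slopes $\sigma_j=j$ for $j<k$
and $\sigma_j=j+1$ for $j\geq k$. Here $D_k=0$, and for $j\neq k$ the divisor $D_j$ is the point
$x_j=(\sigma_j-\sigma_k+1)\tau$. No $\sigma_j$ equals $\sigma_k-1$, so these points differ from $p$ and
$q$. Condition (2) holds with the common value $-\sigma_k\tau$. Up to a constant, the outgoing slopes
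are the incoming slopes of the $(k{+}1)$st special link. The incoming slopes for $k=0$ and the
outgoing slopes for $k=n$ are consecutive.

\begin{lemma}\label{lem:E}
The ordinary link has the transfer matrix $I+4S$. The $k$th special link has the transfer matrix
$$M_k\,=\,I+4S-E_k-E_{k+1}+E_kE_{k+1}.$$
\end{lemma}

\begin{proof}
Suppose that the link is ordinary, or that $k\notin\{j,j+1\}$. Then $u_{j+1}/u_j$ is a function of
degree two with simple zeros $x_{j+1},p$ and simple poles $x_j,q$. Its critical points are the
four solutions of $2z=x_j+\tau$. They are real and simple, and they are neither zeros nor poles.
This gives four local solutions from $j$ to $j+1$.

It remains to treat the indices $k-1,k,k+1$ on the $k$th special link, as far as they lie between
$0$ and $n$. We have $x_{k-1}=-\tau$ and $x_{k+1}=2\tau$. Comparing divisors shows that, up to real
scalars,
$$u_{k-1}/u_k=\wp(z)-\wp(\tau)\qquad\hbox{and}\qquad u_{k+1}/u_k=\wp(z-\tau)-\wp(\tau),$$
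where $\wp$ is the Weierstrass function. Each of these has three real simple critical points
away from its double pole. As $\tau$ is irrational, they lie in $Y^\circ$ and have nonzero critical
values. This gives three local solutions from $k-1$ to $k$, and three from $k$ to $k+1$.

The addition theorem for $\wp$ supplies a square in the span of $1,\wp(z),\wp(z-\tau)$:
$$\wp(z)+\wp(z-\tau)+\wp(\tau)\,=\,h(z)^2,\qquad
h(z)=\frac12\cdot\frac{\wp'(z)+\wp'(\tau)}{\wp(z)-\wp(\tau)}.$$
The real function $h$ has degree two. For $\tau=1/2$ its zeros are the real points $i/2$ and
$(1+i)/2$, and $\wp$ takes different values at them. Hence, for $\tau$ close to $1/2$, the function $h$
has two distinct real zeros in $Y^\circ$, and they impose independent conditions on the span. This
gives one local solution from $k-1$ to $k+1$.
\end{proof}

The special links account for the negative exponent in De Jonqui\`eres' formula.

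\begin{lemma}\label{lem:product}
We have $\,M_0M_1\cdots M_n=(I+2S)^{-1}(I+4S)^{n+1}$.
\end{lemma}

\begin{proof}
For $0\leq k\leq n+1$ put $U_k=\sum_{j>k}E_j$ and $B_k=I+E_k+2U_k$. Then $B_0=I+2S$ and
$B_{n+1}=I$. For $k\leq n$ we have $B_{k+1}=I+2U_k-E_{k+1}$, as well as $U_kE_k=U_kE_{k+1}=0$ and
$SU_k=E_kE_{k+1}+U_kS$. Expanding both products gives
$$B_kM_k\,=\,I+4S+2U_k-E_{k+1}+4E_kE_{k+1}+8U_kS\,=\,(I+4S)B_{k+1}.$$
Hence $B_0M_0\cdots M_n=(I+4S)^{n+1}B_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for its last sentence]
Put $e=g-d+n$. If $e\leq0$, take $g$ ordinary elliptic links and $-e$ links from Lemma
\ref{lem:R}. On the latter we keep only the contacts of order two, so their transfer matrix is
$I+2S$. Every link raises the slopes by one.

If $e>0$, take $e$ blocks, each consisting of the $n+1$ special links in order. A block has
genus $n+1$ and raises every slope by $n$. Append $g-(n+1)e=\rho$ ordinary elliptic links. This is
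where we need $\rho\geq0$.

In both cases the chain has genus $g$ and raises the slopes by $g-e=d-n$, so it has degree $d$. By
Lemmas \ref{lem:E} and \ref{lem:product}, the product of its transfer matrices is
$(I+4S)^g(I+2S)^{d-g-n}$. The $(0,n)$ entry of this matrix is $N(d,g,n)$. Proposition
\ref{prop:glue} gives a general real pair with that many totally real contact divisors of type
$(2,\ldots,2)$. We conclude by (a), (b) and (c).
\end{proof}

\begin{example}[$d=4,g=3,n=2$]
The chain consists of three special links. There are three ways to place the steps $0\to1$ and
$1\to2$, in this order, on different links. Each contributes $3\cdot3$ solutions. The step
$0\to2$ on the middle link contributes one more. We recover a plane quartic with $27+1=28$ totally
real bitangents. \qed
\end{example}

\section{Compact Curves and their Convex Hulls}

To discuss convex hulls we need a real hyperplane that misses the real curve. In the chains
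above, all zeros of $s_0$ are real. We now replace pairs of links by triples on which $s_0$ has no
real zero, without changing the count.

\begin{lemma}\label{lem:triple}
For $\gamma\in\{0,1\}$ there is a sequence of three links, of total genus $\gamma$, that raises
consecutive slopes by two and has the following properties. The sections $u_0$ have exactly two zeros
in total, and these are not real. The product of the transfer matrices is $(I+\alpha S)(I+2S)$, where
$\alpha=2$ for $\gamma=0$ and $\alpha=4$ for $\gamma=1$.
\end{lemma}

\begin{proof}
Let $x_j=\varepsilon^j$ as before. For $\gamma=1$ the first link is the $0$th special link. For
$\gamma=0$ it is the rational link with $u_0=1$ and $u_j=z^j(z-x_j)$ for $j\geq1$. The function
$z(z-x_1)$ has the critical point $x_1/2$, and Lemma \ref{lem:R} covers the other steps of length
one. In both cases the outgoing slopes are $0,2,3,\ldots,n+1$, and we obtain the transfer matrix
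$I+\alpha S-E_1$.

The second link is rational, with $u_0=1$ and $u_j=z^{j+1}(z-x_j)$ for $j\geq1$. The critical point
$2x_1/3$ of $u_1$ is a local solution from $0$ to $1$. There are again two local solutions from $j$ to
$j+1$ for $j\geq1$. The identity
$$(x_1x_2/2)^2\,u_0+x_2u_1+u_2\,=\,(z^2-x_1x_2/2)^2$$
gives one from $0$ to $2$. It is simple because $u_1$ takes different values at the two real roots.
The transfer matrix is $I+2S-E_1+E_1E_2$.

The third link is rational, with $u_0=1+4z+5z^2$ and $u_j=z^{j+2}$ for $j\geq1$. The zeros of $u_0$
are not real, and the outgoing slopes are $2,3,\ldots,n+2$. The function $z^3/u_0$ has the simple
critical points $-1$ and $-3/5$. The identity
$$u_0+2u_1+u_2/4\,=\,(1+2z+z^2/2)^2$$
gives a local solution from $0$ to $2$, supported at $-2\pm\sqrt2$. It is simple because
$u_2/u_1=z$ separates these points. The transfer matrix is $I+2E_1+E_1E_2$.

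Since $E_jE_1=0$ for all $j$ and $SE_1=0$, the product of the three matrices is
$$I+(\alpha+2)S+(\alpha S-E_1)(2S-E_1)+2E_1E_2\,=\,I+(\alpha+2)S+2\alpha S^2 .\qedhere$$
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $d$ be even and $d-n\geq2g$. Take $\lfloor(d-n)/2\rfloor$ triples from Lemma \ref{lem:triple},
exactly $g$ of them with $\gamma=1$. If $n$ is odd, append one link from Lemma \ref{lem:R}. This chain
has degree $d$ and genus $g$, and the product of its transfer matrices is again
$(I+4S)^g(I+2S)^{d-g-n}$. We use the notation of the proof of Proposition \ref{prop:glue}.

If $n$ is even, put $F=s_0$. On $X_t$ it has $d-n$ nonreal zeros and a zero of order $n$ at $Q$.

If $n$ is odd, put $F=s_0+c\,t^{b_{m1}}s_1$. As in Step 2, its leading term on $Y_i$ is a multiple of
$u_{i0}$ for $i<m$. We choose the real number $c$ so that the leading term on $Y_m$ is a multiple of
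$$x_1u_{m0}-u_{m1}\,=\,-(z^2-2x_1z+x_0x_1).$$
This quadratic has no real roots, since $x_0>x_1>0$. By Hurwitz' theorem, $F$ has $d-n+1$ nonreal
zeros on $X_t$ for small $t>0$. It also vanishes to order $n-1$ at $Q$, and this accounts for all $d$
zeros.

In both cases $F$ has no real zero other than $Q$, and its order at $Q$ is even. The section $s_n$ does
not vanish at $Q$. Hence $F+\delta s_n$ has no real zeros when $\delta$ is small and has the right sign.
This property survives the perturbation in Step 3.
\end{proof}

In particular, for every even $d\geq2g+4$ with $d\geq6$ there is a smooth compact curve of degree $d$
and genus $g$ in $\R^3$ for which all the planes counted by (\ref{eq:RS}) are totally real. In the
smallest degree, every such hyperplane of a rational curve is visible on the convex hull. Here
a {\em facet} is a face of codimension one.

\begin{corollary}\label{cor:facets}
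Let $n\geq3$. Among smooth compact rational curves of degree $2n$ that span $\R^n$, the maximal number
of facets of the convex hull is $2^n$. It is attained by a curve whose facets are all simplices.
\end{corollary}

\begin{proof}
The hyperplane of a facet contains $n$ affinely independent points of the curve, and it is tangent at
each of them. The degree is $2n$, so these points form a simple contact divisor. Simple contact
divisors persist when the series is made general. Hence there are at most $N(2n,0,n)=2^n$ facets.

Conversely, take the compact curve of Theorem \ref{thm:main} with $g=0$ and $d=2n$. Each of its $2^n$
totally real hyperplanes meets it only in $n$ affinely independent points of tangency. The real
curve is connected, so it lies on one side of the hyperplane. The resulting face is a simplex of
dimension $n-1$.
\end{proof}

\begin{remark}
Two questions remain open here. We do not know whether compact examples exist for all even $d<2g+n$
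with $\rho\geq0$. Also, for $d>2n$ a totally real hyperplane may cross the curve elsewhere, and our
method does not determine the maximal number of facets in that case. \qed
\end{remark}

We finally turn to the other part of the algebraic boundary. A secant of a space curve is
{\em stationary} if the tangents at its two endpoints lie in a plane. The {\em edge surface} is the
closure of the union of these secants. Ranestad and Sturmfels \cite[\S 2]{RS} conjectured that, for a curve with
smooth irreducible complexification, at most one component of the edge surface is not a cone.

\begin{proposition}
The curve $\gamma(s)=(1:s:s^5:s^6)$ is smooth in $\C\PP^3$, and its real locus is compact in the chart
where the sum of the first and last coordinates is nonzero. Its edge surface has three distinct
irreducible components that are not cones.
\end{proposition}

\begin{proof}
The first two coordinates show smoothness for $s\neq\infty$, and the last two for $s\neq0$.
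Compactness holds because $1+s^6$ has no real zeros.

Plane sections are polynomials $F=c_0+c_1s+c_5s^5+c_6s^6$. The vanishing of $F$ and $sF'$ at $1$ and at
$\lambda$ is a linear system with determinant
$$\lambda\bigl((\lambda^5-1)^2-25\lambda^4(\lambda-1)^2\bigr)\,=\,
\lambda(\lambda-1)^4(\lambda^2+3\lambda+1)(\lambda^4+\lambda^3+6\lambda^2+\lambda+1).$$
The last two factors have six distinct roots, which form three pairs $\{\lambda,1/\lambda\}$. Fix such
a root and a nonzero solution $F$. For every $r\neq0$, the plane $F(s/r)$ is tangent at $\gamma(r)$ and
$\gamma(\lambda r)$. The secants through these points sweep out a component $Z_\lambda$ of the edge
surface. Differentiating the parametrization $\gamma(r)+\mu\gamma(\lambda r)$ shows that $F(s/r)$ is the
tangent plane of $Z_\lambda$ along the secant.

All four coefficients of $F$ are nonzero. Indeed, a binomial has no nonzero double root, and at a
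nonzero double root of a trinomial the ratios of the three terms are determined by the exponents. Any three
of $0,1,5,6$ include two consecutive integers, so a trinomial would force $\lambda=1$. Therefore the
tangent planes $(c_0:c_1r^{-1}:c_5r^{-5}:c_6r^{-6})$ span the dual space. They have no common point, and
so $Z_\lambda$ is not a cone.

Suppose that two different pairs $\{\lambda,1/\lambda\}$ gave the same surface. Then a general tangent
plane of that surface would be tangent to the curve at three points. After scaling, its equation would be
$(1+\beta_1s+\beta_2s^2+\beta_3s^3)^2$ with $\beta_3\neq0$. The coefficients of $s^2$ and $s^3$ vanish only
if $\beta_2=-\beta_1^2/2$ and $\beta_3=\beta_1^3/2$. The coefficient of $s^4$ is then $5\beta_1^4/4$, which
is not zero. This contradiction shows that the three components are distinct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris:
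{\em Geometry of Algebraic Curves, Volume I}, Springer, 1985.

\bibitem{BCG} I.~Biswas, E.~Cotterill and C.~Garay L\'opez:
Real inflection points of real hyperelliptic curves, arXiv:1708.08400.

\bibitem{BBG} T.~Blomme, E.~Brugall\'e and C.~Garay:
Bitangents of real algebraic curves: signed count and constructions, arXiv:2402.03993.

\bibitem{CLMR} M.~A.~Cueto, Y.~Len, H.~Markwig and Y.~Ren:
Tropical methods for building real space sextics with totally real tritangent planes, arXiv:2512.24277.

\bibitem{EH83} D.~Eisenbud and J.~Harris:
Divisors on general curves and cuspidal rational curves, {\em Invent. Math.} {\bf 74} (1983) 371--418.

\bibitem{EH86} D.~Eisenbud and J.~Harris:
Limit linear series: basic theory, {\em Invent. Math.} {\bf 85} (1986) 337--371.

\bibitem{Far} G.~Farkas:
Generalized de Jonqui\`eres divisors on generic curves, arXiv:2210.07843.

\bibitem{HL} C.~Harris and Y.~Len:
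Tritangent planes to space sextics: the algebraic and tropical stories, in
{\em Combinatorial Algebraic Geometry}, Fields Inst. Commun. {\bf 80}, Springer, 2017.

\bibitem{KS} V.~Kharlamov and F.~Sottile:
Maximally inflected real rational curves, arXiv:math/0206268.

\bibitem{KRSS} A.~Kulkarni, Y.~Ren, M.~Sayyary Namin and B.~Sturmfels:
Real space sextics and their tritangents, {\em Proceedings of ISSAC 2018}, 247--254.

\bibitem{Kum} M.~Kummer:
Totally real theta characteristics, arXiv:1802.05297.

\bibitem{Oss} B.~Osserman:
Linear series over real and $p$-adic fields, {\em Proc. Amer. Math. Soc.} {\bf 134} (2006) 989--993.

\bibitem{RS} K.~Ranestad and B.~Sturmfels:
On the convex hull of a space curve, {\em Adv. Geom.} {\bf 12} (2012) 157--178.

\bibitem{Sot} F.~Sottile:
{\em Real Solutions to Equations from Geometry}, Amer. Math. Soc., 2011.

\bibitem{Ung} M.~Ungureanu:
Dimension theory and degenerations of de Jonqui\`eres divisors, arXiv:1612.03141.

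\bibitem{Wel} G.~Welters:
A theorem of Gieseker--Petri type for Prym varieties,
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 18} (1985) 671--683.

\end{thebibliography}

\end{document}
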